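\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Tria}{{\rm Tria}}
\newcommand{\Trap}{{\rm Trap}}
\newcommand{\od}{{\rm od}}
\newcommand{\ev}{{\rm ev}}
\numberwithin{equation}{section}

\begin{document}

\title[Periodicity of non-commutative birational rowmotion]{Non-commutative birational rowmotion and its periodicity beyond the rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Grinberg and Roby that birational rowmotion over an arbitrary non-commutative ring is periodic, up to an explicit twist, on triangles and trapezoids. We write rowmotion as the flatness condition of a connection with non-commuting entries, as Di Francesco did for the $A_1$ $T$-system. The connection produces left and right linear recursion relations with conserved coefficients, and their compatibility forces periodicity. We then extend the periodicity to all minuscule posets and all root posets of coincidental type, for labelings whose iterates are all defined. The types $E_6$, $E_7$ and $H_3$ are treated without a computer.
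\end{abstract}

\maketitle
\tableofcontents

\section{Birational rowmotion and its periodicity}

Birational rowmotion was introduced by Einstein and Propp \cite{EP} as a lift of a classical permutation of the order ideals of a finite poset $\cP$. Adjoin to $\cP$ a least element $\hat 0$ and a greatest element $\hat 1$, and write $u\lessdot v$ when $v$ covers $u$. Rowmotion is the discrete time evolution
\begin{equation}\label{row}
x_{t+1}(v)\Big(\sum_{w\gtrdot v}x_{t+1}(w)^{-1}\Big)\,x_t(v)=\sum_{u\lessdot v}x_t(u)\qquad (v\in\cP),
\end{equation}
with constant boundary values $x_t(\hat 0)=a$ and $x_t(\hat 1)=b$.

For commuting variables this evolution has infinite order on most posets. The main exceptions come from Lie theory: they are the minuscule posets, the root posets of the coincidental types $A,B,H_3,I_2$, and the trapezoids (see \cite{Ho}). Grinberg and Roby \cite{GR1} proved periodicity for rectangles and several kinds of triangles. For rectangles it is equivalent to Zamolodchikov periodicity in type $A\times A$ \cite{Vo}. The last minuscule case, $E_7$, was settled by Okada \cite{Ok} with a computer. Trapezoids were settled by Johnson and Liu \cite{JL}, by means of an equivariant birational map to a rectangle.

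With the factors ordered as in \eqref{row}, the system makes sense over any ring (see also \cite{JR}). Periodicity may then be lost, as it is for the four-element claw poset \cite{GR2}. Determinants and density arguments are no longer available. It is not even enough to work over skew fields, because a rational identity may hold in all skew fields and fail in some ring. Grinberg and Roby \cite{GR2} nevertheless proved a twisted periodicity for rectangles over every ring, which they had conjectured in 2014. They conjectured the same formula for the triangles $\Delta(p)$, $\nabla(p)$, $\Tria(p)$ and for the trapezoids \cite[Section 13]{GR2}. To our knowledge these conjectures have remained open.

In this note we prove them. The method comes from Di Francesco's solution of the non-commutative (NC) $A_1$ $T$-system \cite{DF}. There the evolution is encoded in an exchange relation $VU=UV$ between triangular matrices, so that products along a path do not change when the path is deformed. The solutions obey left and right linear recursion relations with conserved coefficients, and the system has a reflection symmetry that reverses products. We find all three features in \eqref{row}. Our connection is a version of the familiar bidiagonal Lax pair of the discrete Toda equation. For commutative friezes, the relation between periodicity and linear difference operators is developed in \cite{MOST,Kr}. The main new point is the behavior of the connection along a staircase boundary, where it separates even from odd indices.

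In Section 2 we define the posets, record the symmetries of the system and state the results. We also introduce partial orbits, which let us avoid any inverse that the conjectures do not provide.

In Section 3 we construct the connection and derive the linear recursion relations. In Section 4 we deduce the conjectures from them.

Section 5 treats the remaining minuscule and coincidental posets by a separate computation, in which the time variable is absorbed into the ring. Section 6 lists some open questions.

\section{The non-commutative rowmotion system}

\subsection{Definition}

Let $\K$ be an associative ring with $1$. All our posets $\cP$ are finite, non-empty and graded: $\widehat\cP=\cP\cup\{\hat0,\hat1\}$ has a {\it depth} function $d$ with $d(\hat 1)=0$ and $d(u)=d(v)+1$ for $u\lessdot v$. We set $h=d(\hat 0)\geq 2$.

\begin{defn}[\cite{GR2}]
Let $f:\widehat\cP\to\K$ be a labeling. The labeling $\cR f$ agrees with $f$ at $\hat0$ and $\hat1$, and is computed on $\cP$ from top to bottom by
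\begin{equation}\label{defR}
(\cR f)(v)=\Big(\sum_{u\lessdot v}f(u)\Big)f(v)^{-1}\Big(\sum_{w\gtrdot v}(\cR f)(w)^{-1}\Big)^{-1}.
\end{equation}
We say that $\cR f$ is defined if all these inverses exist.
\end{defn}

Suppose that $x_t=\cR^tf$ is defined for $0\le t\le h$, and put $a=f(\hat0)$, $b=f(\hat1)$. Each label $x_t(v)$ gets inverted in \eqref{defR}, except for $a$ and the $x_h(v)$ with $v$ minimal. Applying \eqref{defR} to a minimal $v$, first at $t=0$ and then at $t=h-1$, shows that these are units too. So \eqref{row} holds for $0\le t<h$, and all labels and both sums in it are units.

We draw posets as sets of cells $(i,j)$ with $i,j\ge1$, where $i$ is the row. The cell $(i,j)$ covers those of $(i+1,j)$ and $(i,j+1)$ that are present, and has depth $i+j-1$. The posets of the conjectures are
\begin{align*}
\Delta(p)&=\{(i,j): i+j\le p\}, & h&=p\ge2,\\
\Tria(p)&=\{(i,j): i\le j\le p\}, & h&=2p,\\
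\Trap(p,s)&=\{(i,j): i\le j,\ i+j\le p,\ i\le s\}, & h&=p\geq 2s\geq 2,
\end{align*}
and the dual $\nabla(p)$ of $\Delta(p)$. The element called $(i,k)$ in \cite{GR2} is our cell $(p+1-k,p+1-i)$.

The connected minuscule posets are the rectangles, the $\Tria(p)$, the double-tailed diamonds, and two posets of types $E_6$ and $E_7$ \cite{Ok}. The coincidental root posets are $\Delta(p)$ (type $A_{p-1}$), $\Trap(2s,s)$ (type $B_s$), and those of types $I_2(h)$ and $H_3$ \cite{CS,HPPW}. The posets not yet described are displayed in Section 5.

We define an involution $v\mapsto v^*$ of $\widehat\cP$. It is $(i,j)^*=(j,i)$ for $\Delta(p)$ and $\nabla(p)$, and the exchange of the two minimal elements for $I_2(h)$ with $h$ odd. In all other cases it is the identity.

\subsection{Main results}

\begin{thm}\label{main}
Let $\cP$ be one of $\Delta(p)$, $\nabla(p)$, $\Tria(p)$, $\Trap(p,s)$. Let $f$ be a labeling over any ring such that $\cR^hf$ is defined. Then $a=f(\hat0)$ and $b=f(\hat1)$ are units, and
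\begin{equation}\label{per}
(\cR^hf)(v)=a\,b^{-1}\,f(v^*)\,a^{-1}\,b\qquad (v\in\widehat\cP).
\end{equation}
\end{thm}

These are the periodicity conjectures of \cite[Section 13]{GR2}; the trapezoid is Conjecture 13.8 there. The periodicity theorem of \cite{GR2} is the same statement for a rectangle.

\begin{thm}\label{maintwo}
Let $\cP$ be a connected minuscule poset or a root poset of coincidental type. Let $f$ be a labeling over any ring such that $\cR^tf$ is defined for all $t\ge0$. Then \eqref{per} holds.
\end{thm}

\begin{remark}
The hypothesis of Theorem \ref{maintwo} is stronger than that of Theorem \ref{main}. It holds for the generic labeling over the free skew field over $\mathbb Q$, since every expression to be inverted is positive at positive real arguments. In particular \eqref{per} is an identity of NC rational functions.
\end{remark}

\subsection{Gauge invariance and duality}

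For any two sequences of units $\lambda_t,\mu_t$, the substitution $x_t(v)\to\lambda_{t+d(v)}\,x_t(v)\,\mu_t$ preserves \eqref{row}. The choice $\lambda_t=(ba^{-1})^{\lfloor t/h\rfloor}$, $\mu_t=b^{-1}\lambda_t^{-1}$ makes both boundary values equal to $1$, and turns \eqref{per} into
\begin{equation}\label{pure}
x_h(v)=x_0(v^*).
\end{equation}
{\it From now on we take $a=b=1$.}

If $x_0,\dots,x_h$ is an orbit on $\cP$ over $\K$, then \eqref{row} shows that $t\mapsto x_{h-t}(\cdot)^{-1}$ is an orbit on the dual poset over the opposite ring $\K^{\rm op}$. Hence the case $\nabla(p)$ follows from the case $\Delta(p)$. Until the end of Section 4, $\cP$ is $\Delta(p)$, $\Tria(p)$ or $\Trap(p,s)$, and we set $x_t(i,j)=0$ for $(i,j)\notin\cP$.

\subsection{Partial orbits and reflection invariance}

\begin{defn}
A partial orbit of size $N$ is a family $x_t(v)\in\K$, for $v\in\widehat\cP$ and $0\le t\le N-d(v)$, such that:
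\begin{itemize}
\item $x_t(\hat0)=x_t(\hat1)=1$;
\item $x_t(v)$ is a unit whenever $0<t<N-d(v)$;
\item \eqref{row} holds whenever $0\le t<N-d(v)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{reflec}
If $x$ is a partial orbit of size $N$ over $\K$, then $x^\bullet_t(v)=x_{N-d(v)-t}(v)$ is a partial orbit of size $N$ over $\K^{\rm op}$.
\end{lemma}
\begin{proof}
Equation \eqref{row} for $x^\bullet$ at time $t$ is equation \eqref{row} for $x$ at time $N-d(v)-t-1$, read from right to left. The other two conditions are symmetric.
\end{proof}

It will be enough to study the first row of a partial orbit. A reduction to the boundary is also used in \cite{GR2}.

\begin{lemma}\label{reduce}
Suppose that every partial orbit on $\cP$, of any size $N$, satisfies
\begin{equation}\label{goal}
x_{t+h}(v)=x_t(v^*)\qquad (1\le t\le N-h-d(v))
\end{equation}
for the cells $v$ of the first row. Then Theorem \ref{main} holds for $\cP$.
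\end{lemma}
\begin{proof}
Equation \eqref{row} at $(i,j)$ expresses $x_t(i+1,j)$ through labels $x_{t'}(v)$ in rows at most $i$, with $t'\ge t$ and $t'+d(v)\le t+i+j$. Both sides of \eqref{goal} satisfy these equations. By induction on the row, \eqref{goal} therefore holds for all $v\in\cP$.

Shift time so that the given orbit is $x_1,\dots,x_{h+1}$. If a cell has two upper covers $w,w'$, they are the two lower covers of another cell. So $x_1(w)+x_1(w')$ is a unit, and hence so is $x_1(w)^{-1}+x_1(w')^{-1}$. We may thus solve \eqref{row} for a labeling $x_0$, from bottom to top. Its labels need not be units.

We prove $x_{h+1}(v)=x_1(v^*)$ by induction on $k=d(v)<h$. Assume it in depths less than $k$, and set $N=h+1+k$. Define $y_t(v)$ for $v\in\cP$ and $t+d(v)\le N$ as follows.
\begin{itemize}
\item For $t\le h+1$, let $y_t(v)=x_t(v)$.
\item For $t>h+1$ and $t+d(v)<N$, let $y_t(v)=x_{t-h}(v^*)$.
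\item For $t>h+1$ and $t+d(v)=N$, solve \eqref{row} at time $t-1$ for $y_t(v)$, in order of increasing $t$.
\end{itemize}
The last step inverts only labels and sums of the given orbit, which are units. By the induction hypothesis, the instances of \eqref{row} for $y$ with $t\ge h+1$ and $t+d(v)+1<N$ are instances for $x$ at time $t-h$. The others hold by construction. So $y$ is a partial orbit, and \eqref{goal} at $t=1$ gives the claim in depth $k$.
\end{proof}

\section{Linearization via a flat NC connection}

Fix a partial orbit $x$ of size $N$. Square matrices and row vectors are indexed by $\{0,\dots,N\}$, and $\epsilon_\gamma$ denotes a standard basis row vector. The {\it degree} of the position $(\gamma,\beta)$ in a matrix is $\gamma-\beta$. We write $Y_\ev$ and $Y_\od$ for the parts of $Y$ of even and odd degree. Let $T$ be the shift matrix, with entries $1$ in degree $1$ and $0$ elsewhere. Let $\Pi_\gamma$ be the diagonal projector on the indices whose parity is {\it opposite} to that of $\gamma$.

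The first row of $\cP$ is recorded in the strictly lower triangular band matrix $X$ with
$$X_{t+j,t}=x_t(1,j)\qquad (j\ge1).$$
Its column number $t$ is denoted by $X_t$. The reflection of Lemma \ref{reflec} replaces $X$ by $X^\bullet$, where $Y^\bullet_{\gamma,\beta}=Y_{N-\beta,N-\gamma}$. As a map between matrices over $\K$ and over $\K^{\rm op}$, the operation $\bullet$ reverses products, preserves degrees and fixes $T$.

\subsection{The connection}

For $(i,j)\in\cP$ and $t+i+j\le N$ we set
$$c_t(i,j)=x_{t+1}(i,j)\sum_{w\gtrdot(i,j)}x_{t+1}(w)^{-1}\quad (t\ge0),\qquad
e_t(i,j)=x_t(i,j+1)\,x_t(i,j)^{-1}\quad (t\ge1).$$
Both are taken to be $0$ outside $\cP$. Equation \eqref{row} now reads
\begin{equation}\label{crow}
c_t(i,j)\,x_t(i,j)=\begin{cases}1&\text{if $(i,j)$ is minimal,}\\ x_t(i,j+1)+x_t(i+1,j)&\text{otherwise.}\end{cases}
\end{equation}
Along a row of $\cP$, the $c$'s and the $e$'s are the entries of bidiagonal matrices that play the roles of $U$ and $V$ in \cite{DF}. The following is one row of their exchange relation.

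\begin{lemma}\label{flat}
Let $t\ge1$, $i\ge2$, $t+i+j\le N$ and $(i,j),(i,j+1)\in\cP$. Then
\begin{multline*}
\begin{pmatrix}-c_{t-1}(i,j+1)&1\end{pmatrix}
\begin{pmatrix}-e_t(i-1,j)&1&0\\0&-e_t(i-1,j+1)&1\end{pmatrix}\\
=\begin{pmatrix}-e_t(i,j)&1\end{pmatrix}
\begin{pmatrix}-c_t(i-1,j)&1&0\\0&-c_t(i-1,j+1)&1\end{pmatrix}.
\end{multline*}
\end{lemma}
\begin{proof}
Put $\xi_k=x_t(i-1,j+k)$ and $\eta_k=x_t(i,j+k)$. Then $\xi_0,\xi_1,\eta_0$ are units and $c_{t-1}(i,j+1)=\eta_1(\eta_0^{-1}+\xi_1^{-1})$. By \eqref{crow}, $c_t(i-1,j+k)=(\xi_{k+1}+\eta_k)\xi_k^{-1}$ for $k=0,1$. Both sides are therefore equal to
$$\big(\ \eta_1(1+\eta_0^{-1}\xi_1)\xi_0^{-1},\ \ -\eta_1\eta_0^{-1}-(\eta_1+\xi_2)\xi_1^{-1},\ \ 1\ \big).\qedhere$$
\end{proof}

We multiply the matrices $U$ across the rows of $\cP$. That is, for $t\geq0$ and $t+i+j\le N$ we define row vectors by
\begin{equation}\label{defr}
r_t(0,j)=\epsilon_{t+j},\qquad r_t(i,j)=r_t(i-1,j+1)-c_t(i,j)\,r_t(i-1,j)\quad(i,j\geq1).
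\end{equation}
The vector $r_t(i,j)$ is supported on $[t+j,\,t+i+j]$, and its entry at $t+i+j$ is $1$. For $\Tria(p)$ and $j>p$ it equals $\epsilon_{t+i+j}$.

\begin{lemma}\label{transport}
Let $(i,j)\in\cP$ and $t+i+j\le N$. Then
\begin{equation}\label{eval}
r_t(i,j)X_t=\begin{cases}r_t(i-1,j+1)X_t+(-1)^i&\text{if $(i,j)$ is minimal,}\\ (-1)^i\,x_t(i+1,j)&\text{otherwise.}\end{cases}
\end{equation}
If $(i,j)$ is not minimal and $t\ge1$, then moreover
\begin{align}
r_{t-1}(i,j+1)&=r_t(i-1,j+1)-e_t(i,j)\,r_t(i-1,j)\label{trV}\\
&=r_t(i,j)+x_t(i+1,j)\,x_t(i,j)^{-1}\,r_t(i-1,j),\label{trU}\\
r_{t-1}(i,j+1)X_t&=0.\label{kill}
\end{align}
\end{lemma}
\begin{proof}
We use induction on $i$. Note that if $(i,j)$ is not minimal and $(i,j+1)\notin\cP$, then $\cP=\Tria(p)$ and $j=p$. We call this the edge case.

Either $i=1$ or $(i-1,j)$ is a non-minimal cell, so $r_t(i-1,j)X_t=(-1)^{i-1}x_t(i,j)$. If $(i,j)$ is not minimal, the same formula holds with $j+1$ in place of $j$, both sides being zero in the edge case. Now \eqref{eval} follows from \eqref{defr} and \eqref{crow}.

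In the edge case both sides of \eqref{trV} are $\epsilon_{t+i+j}$. Otherwise, for $i=1$, it says that $c_{t-1}(1,j+1)=e_t(1,j)$, which is true by definition. For $i\ge2$, expand $r_{t-1}(i,j+1)$ by \eqref{defr} and apply \eqref{trV} at the non-minimal cells $(i-1,j)$ and $(i-1,j+1)$. Expand the right-hand side by \eqref{defr}. We obtain two combinations of the vectors $r_t(i-2,j+k)$, $k=0,1,2$, whose coefficients are the two sides of Lemma \ref{flat}. This proves \eqref{trV}.

Equation \eqref{trU} follows from \eqref{trV}, \eqref{defr} and \eqref{crow}. Multiplying it by $X_t$ gives \eqref{kill}.
\end{proof}

\subsection{Staircase boundaries}

There are two kinds of staircase boundary, the diagonal $i=j$ and the line $i+j=h$. Along each of them the vectors $r_t$ obey a three-term relation that respects a parity.

\begin{lemma}\label{diag}
Let $\cP$ be $\Tria(p)$ or $\Trap(p,s)$. Let $i=0$ or $(i,i)\in\cP$, and $t+2i\le N$. Then the vector $r_t(i,i)(X+\Pi_t)$ vanishes in all columns $\alpha>t$. It also vanishes in column $t$, unless $(i,i)$ is a minimal cell.
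\end{lemma}
\begin{proof}
The case $i=0$ is clear. For $i\geq 1$, column $t$ is given by \eqref{eval}, since $(i+1,i)\notin\cP$. For $i=1$ the other columns are read off from $r_t(1,1)=\epsilon_{t+2}-x_{t+1}(1,1)\epsilon_{t+1}$.

Let $i\ge2$, and put $c=c_t(i,i)=x_{t+1}(i,i)\,x_{t+1}(i-1,i)^{-1}$. By \eqref{kill}, both terms of $r_t(i,i)=r_t(i-1,i+1)-c\,r_t(i-1,i)$ annihilate $X_{t+1}$. The support of $r_t(i,i)$ does not contain $t+1$, so column $t+1$ vanishes. Next, \eqref{trU} and \eqref{defr} give
\begin{align*}
r_t(i-1,i+1)&=r_{t+1}(i-1,i)+c\,r_{t+1}(i-2,i),\\
r_t(i-1,i)&=r_{t+1}(i-1,i-1)=r_{t+1}(i-2,i)-c_{t+1}(i-1,i-1)\,r_{t+1}(i-2,i-1),
\end{align*}
as well as $r_{t+1}(k,k+1)=r_{t+2}(k,k)$ for $0\le k<i$. Hence
$$r_t(i,i)=r_{t+2}(i-1,i-1)+c\;c_{t+1}(i-1,i-1)\;r_{t+2}(i-2,i-2).$$
Since $\Pi_{t+2}=\Pi_t$, the columns $\alpha\ge t+2$ vanish by induction on $i$.
\end{proof}

\begin{lemma}\label{anti}
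Let $\cP$ be $\Delta(p)$ or $\Trap(p,s)$. Let $i+j=h$, with $i=0$ or $(i,j)\in\cP$, and let $t+h\le N$. Then the vector $r_t(i,j)(X+\Pi_{t+j}T^h)$ vanishes in all columns $\alpha\le t$.
\end{lemma}
\begin{proof}
The matrix $X$ vanishes in degrees $\ge h$. So \eqref{eval} gives $r_t(i,j)X_t=\sum_{k=1}^i(-1)^k$, which is $-1$ for odd $i$ and $0$ for even $i$. Column $t$ of $r_t(i,j)\Pi_{t+j}T^h$ is respectively $1$ or $0$. This settles $\alpha=t$. For $\alpha<t$ and $i\le1$, both terms are zero.

Let $i\ge2$ and $t\ge1$. We use the notation $\xi_k,\eta_k$ from the proof of Lemma \ref{flat}, and put $\rho_k=r_t(i-2,j+k)$. The cells $(i,j)$ and $(i-1,j+1)$ are minimal. So \eqref{defr}, \eqref{crow} and \eqref{trV} give
\begin{align*}
r_t(i,j)&=(\rho_2-\xi_1^{-1}\rho_1)-\eta_0^{-1}\big(\rho_1-(\xi_1+\eta_0)\xi_0^{-1}\rho_0\big)\\
&=\rho_2-(\xi_1^{-1}+\eta_0^{-1})(\rho_1-\xi_1\xi_0^{-1}\rho_0)\\
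&=r_t(i-2,j+2)-(\xi_1^{-1}+\eta_0^{-1})\,r_{t-1}(i-1,j+1).
\end{align*}
The lemma attaches the same projector to all three vectors. Hence the columns $\alpha\le t-1$ vanish by induction on $i$.
\end{proof}

\subsection{Conserved quantities and linear recursion relations}

\begin{thm}\label{linear}
Let $\cP=\Trap(p,s)$, or let $\cP=\Tria(p)$ and $s=p$. There is a lower unitriangular matrix $g$, whose rows $\gamma\ge2s$ vanish in degrees $>s$, such that
\begin{equation}\label{lin}
gX+g_\od=\begin{cases}-g_\od\,T^h&\text{for $\Trap(p,s)$ with $s$ even,}\\
-g_\ev\,T^h&\text{for $\Trap(p,s)$ with $s$ odd,}\\
(-1)^p\,T^h&\text{for $\Tria(p)$.}\end{cases}
\end{equation}
\end{thm}
\begin{proof}
We construct the rows $g_\gamma$ of $g$. Row $\gamma$ of the left-hand side of \eqref{lin} is $g_\gamma(X+\Pi_\gamma)$.

For $\gamma<2s\le h$ this row must vanish. By Lemma \ref{diag}, and since $\epsilon_0(X+\Pi_1)=\epsilon_0$, we may take
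$$g_{2i}=r_0(i,i),\qquad g_{2i+1}=r_1(i,i)-\big(r_1(i,i)X_0\big)\epsilon_0\qquad(0\le i<s).$$

For $\gamma\ge2s$ we take $g_\gamma=r_{\gamma-2s}(s,s)$, which is supported on $[\gamma-s,\gamma]$. Consider first $\Tria(p)$, where $2s=h$. The columns $\alpha>\gamma-h$ of $g_\gamma(X+\Pi_\gamma)$ vanish by Lemma \ref{diag}. Column $\gamma-h$ equals $(-1)^p$ by \eqref{eval}. The columns $\alpha<\gamma-h$ vanish because $X$ is zero in degrees $>p$.

Now consider $\Trap(p,s)$. Since row $s+1$ is empty, \eqref{trU} gives the conservation law
\begin{equation}\label{conserved}
r_t(s,j)=g_{t+s+j}\qquad(s\le j\le h-s).
\end{equation}
For either parity of $s$, we must show that $g_\gamma(X+\Pi_\gamma+\Pi_{\gamma-s}T^h)=0$. In the columns $\alpha\le\gamma-h$ the second term is zero, and we apply Lemma \ref{anti} to $g_\gamma=r_{\gamma-h}(s,h-s)$. In the other columns the third term is zero. For $\alpha>\gamma-2s$ we apply Lemma \ref{diag}. For $\gamma-h<\alpha\le\gamma-2s$ the second term is zero as well, and $g_\gamma=r_\alpha(s,j)$ for a non-minimal cell $(s,j)$. Then $g_\gamma X_\alpha=0$ by \eqref{eval}.
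\end{proof}

\begin{example}
For $s=2$, equation \eqref{conserved} says that $\Gamma=c_t(1,j+1)+c_t(2,j)$ and $\Gamma'=c_t(2,j)\,c_t(1,j)$ depend only on $t+j$. Away from the boundary, \eqref{lin} is the relation
$$x_t(1,j+2)-\Gamma_{t+j}\,x_t(1,j+1)+\Gamma'_{t+j}\,x_t(1,j)=0\qquad(2\le j\le p-3),$$
which has the same form as the left recursion relation of the NC $A_1$ $T$-system \cite{DF}.
\end{example}

\section{Periodicity for trapezoids and triangles}

We now verify the hypothesis of Lemma \ref{reduce} for the three families, and so prove Theorem \ref{main}. We have $(XT^h)_{\gamma,t}=X_{\gamma,t+h}$ and $(T^hX)_{\gamma,t}=X_{\gamma-h,t}$. For the first two families it thus suffices to show that $X$ commutes with $T^h$.

\subsection{The trapezoid}

Put $z=(-1)^{s+1}T^h$. Let $M=X$ if $s$ is even, and $M=X+T^h$ if $s$ is odd. Then \eqref{lin} is the first of the two relations
\begin{equation}\label{leftright}
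g\,M=-g_\od\,(1-z),\qquad M\,g'=-(1-z)\,g'_\od .
\end{equation}
The second is obtained by applying Theorem \ref{linear} to $x^\bullet$ and reflecting back. Here $g'$ is lower unitriangular, and its columns $\beta\le N-2s$ vanish in degrees $>s$. Computing $gMg'$ in two ways, we find
$$g_\od\,g'-g\,g'_\od=g_\od\,z\,g'-g\,z\,g'_\od .$$
The right-hand side vanishes in degrees $\le h$. The left-hand side vanishes in degrees $>2s$: if $\gamma-\beta>2s$, then row $\gamma$ of $g$ and column $\beta$ of $g'$ both vanish in degrees $>s$. Since $2s\le h$, both sides are zero. We may therefore set $S=g^{-1}g_\od=g'_\od\,(g')^{-1}$, and \eqref{leftright} becomes
$$S(1-z)=-M=(1-z)S .$$
So $z$ commutes with $S$, hence with $M$, and hence with $X$.\qed

\subsection{The triangle $\Tria(p)$}

Put $z=(-1)^pT^{2p}$. Let $\Pi=\Pi_1$ be the projector on the even indices, and let $D=2\Pi-1$. Both commute with $z$, and $\Pi g=g\Pi-g_\od D$. In terms of $E=\Pi+XD$, relation \eqref{lin} reads $gE=\Pi g+zD$. It follows that
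$$g(E^2-E)=\Pi gE+zDE-\Pi g-zD=zD(\Pi+E-1)=z(1+DXD).$$
Thus $E^2-E$ equals $z$ plus terms of degree $>2p$. But $E$ vanishes in degrees $>p$, so
$$E^2-E=z .$$
Therefore $z$ commutes with $E$, and hence with $X$.\qed

\subsection{The triangle $\Delta(p)$}

Put $z=T^p$, $\sigma=(-1)^p$ and $L=1+X$. Let $L^*$ be the same matrix for the transposed partial orbit, so that $L^*_{t+k,t}=x_t(k,1)$ for $k\geq1$. Write $L=L_0+L_1$ and $L^*=L^*_0+L^*_1$, where the index $0$ denotes the part of degree congruent to $p$ modulo $2$.

\begin{lemma}\label{deltalin}
We have $(L_0^*-L_1^*)\,L=\sigma-L_0^*\,z$.
\end{lemma}
\begin{proof}
Let $g=\sigma(L_0^*-L_1^*)$, so that $g_{\gamma,\beta}=(-1)^{\gamma-\beta}L^*_{\gamma,\beta}$. We claim that
$$r_t(i,1)=r_{t+1}(i-1,1)+(-1)^i\,x_{t+1}(i,1)\,\epsilon_{t+1}\qquad(1\le i<p).$$
For $i=1$ this is \eqref{defr}. For $i\ge2$, equations \eqref{defr} and \eqref{trU} give
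$$r_t(i,1)-r_{t+1}(i-1,1)=-x_{t+1}(i,1)\,x_{t+1}(i-1,1)^{-1}\big(r_t(i-1,1)-r_{t+1}(i-2,1)\big),$$
and the claim follows by induction. Hence, for $0\le i<p$, the vector $r_t(i,1)$ is the part of row $t+i+1$ of $g$ that lies in the columns $>t$.

For $\gamma=t+i+1$ with $0\le i\le p-2$, equation \eqref{eval} now gives $(gL)_{\gamma,t}=g_{\gamma,t}+r_t(i,1)X_t=0$. So $gL$ agrees with the identity matrix in degrees $<p$. For $\gamma\ge p$, row $\gamma$ of $g$ is $r_{\gamma-p}(p-1,1)$. By Lemma \ref{anti}, $gL$ therefore agrees with $-\sigma L_0^*z$ in degrees $\ge p$.
\end{proof}

Applying the lemma to the reflected and to the transposed partial orbits, we also get
\begin{equation}\label{deltatwo}
L\,(L_0^*-L_1^*)=\sigma-z\,L_0^*,\qquad (L_0-L_1)\,L^*=\sigma-L_0\,z .
\end{equation}
The two left-hand sides have the same even part, and the right-hand sides are even. Hence
\begin{equation}\label{half}
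L_0\,z=z\,L_0^* .
\end{equation}
Computing $L(L_0^*-L_1^*)L$ from the lemma and from \eqref{deltatwo} gives $LL_0^*z=zL_0^*L$. By \eqref{half} and its transposed version $L_0^*z=zL_0$, this means that $L_1zL_0=L_0zL_1$. The odd part of Lemma \ref{deltalin} is $L_0^*L_1=L_1^*L_0$. Thus $L_1zL_0=zL_0^*L_1=zL_1^*L_0$, that is,
$$\Omega\,L_0=0,\qquad\text{where}\quad \Omega=Lz-zL^*=L_1z-zL_1^* .$$
Condition \eqref{goal} for the first row says that $\Omega$ vanishes in the columns $t\ge1$.

If $p$ is even, $L_0$ is unitriangular, so $\Omega=0$. Let $p$ be odd. Then $\Omega$ vanishes in degrees $<p+2$, so it vanishes in the columns $t>N-p-2$, and we may assume $N\ge p+3$. The matrix $L_0$ is strictly lower triangular, with entries $x_t(1,1)$ in degree $1$. These are units for $1\le t\le N-2$. So is $x_0(1,1)$, which equals $x_p(1,1)$ by \eqref{half}. Now column $t-1$ of $\Omega L_0$ is column $t$ of $\Omega$ times $x_{t-1}(1,1)$, plus a combination of later columns of $\Omega$. By descending induction, all columns $t\ge1$ of $\Omega$ vanish.

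This completes the proof of Theorem \ref{main}.\qed

\section{Periodicity for the remaining types}

Theorem \ref{maintwo} holds for rectangles by \cite{GR2}, and for $\Tria(p)$, $\Delta(p)$ and $\Trap(2s,s)$ by Theorem \ref{main}. In this section we treat the other posets, each of which has a unique maximal element. The notation of Sections 3 and 4 is no longer in force, and $[\ ,\ ]$ is the commutator.

\subsection{The stationary system}

A $T$-system may be viewed as a $Q$-system with operator coefficients \cite{DFK}. In the same way, an orbit of rowmotion is a fixed point over a ring of difference operators.

Let $x_t$, $t\ge0$, be an orbit. Take the ring of sequences $\xi=(\xi_t)_{t\ge0}$ in $\K$, modulo those of finite support. Adjoin a unit $\tau$ with $\xi\tau=\tau\xi'$, where $\xi'_t=\xi_{t+1}$, and call the resulting skew Laurent polynomial ring $\cA$. The units $x_v=\tau^{d(v)}\,(x_t(v))_{t\ge0}$ of $\cA$ satisfy
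\begin{equation}\label{stat}
x_v\Big(\sum_{w\gtrdot v}x_w^{-1}\Big)x_v=\sum_{u\lessdot v}x_u\quad(v\in\cP),\qquad x_{\hat1}=1,\qquad x_{\hat0}=z,
\end{equation}
with $z=\tau^h$. We will show that every solution of \eqref{stat} in units of a ring satisfies
\begin{equation}\label{central}
x_v\,z=z\,x_{v^*}\qquad(v\in\cP).
\end{equation}
For our solution this means that $x_{t+h}(v)=x_t(v^*)$ for all large $t$. Since \eqref{row} determines $x_t$ from $x_{t+1}$, this gives \eqref{pure}, and Theorem \ref{maintwo} follows.

The system \eqref{stat} is unchanged when all products are reversed. So each identity derived from it has a {\it mirror} identity. Let $m$ be the label of the maximal element of $\cP$, and put $n=m^{-1}$.

\begin{lemma}\label{cons}
For each $0\le k<h$, summing over the covers $u\lessdot v$ with $d(v)=k$, we have
$$\sum x_u\,x_v^{-1}=m=\sum x_v^{-1}x_u .$$
\end{lemma}
\begin{proof}
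Multiply \eqref{stat} on the right by $x_v^{-1}$ and sum over the $v$ of depth $k$. This shows that the first sum has the same value for $k-1$ and for $k$. For $k=0$ it is $m$. The second identity is the mirror of the first.
\end{proof}

The case $k=h-1$ shows that $z$ commutes with $m$. If $\cP$ begins with a chain at the top, its labels are $m,m^2,\dots$. If $\cP$ ends with a chain, its labels are $zn,zn^2,\dots$ from the bottom up.

\subsection{Type $I_2(h)$ and the double-tailed diamond}

The root poset of type $I_2(h)$ consists of a chain of $k=h-2\geq1$ elements above two incomparable elements. The double-tailed diamond has a further chain of $k$ elements below these two, and $h=2k+2$.

Let $\alpha m^k$ and $\beta m^k$ be the labels of the two incomparable elements. Then \eqref{stat} gives $\alpha+\beta=m$ and $\alpha^2=\beta^2$, and their common lower cover has label $\alpha^2m^k$. So $\alpha^2$ commutes with $\alpha$ and $\beta$, while $m\alpha=\beta m$ and $m\beta=\alpha m$. We have $z=\alpha^2m^k$ for $I_2(h)$, and $z=\alpha^2m^{2k}$ for the diamond. In both cases \eqref{central} follows.\qed

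\subsection{Identities common to $E_6$, $E_7$ and $H_3$}

We name the labels of the two exceptional minuscule posets as follows:
{\small
$$E_6:\ \begin{array}{cccccccc}
m&m^2&m^3&A&C&&&\\
&&B&D&E&&&\\
&&&F&G&I&&\\
&&&H&J&zn^3&zn^2&zn
\end{array}$$
$$E_7:\ \begin{array}{ccccccccc}
m&m^2&m^3&m^4&A&C&&&\\
&&&B&D&E&&&\\
&&&&F&G&I&&\\
&&&&H&J&K&N&P\\
&&&&L&M&O&Q&R\\
&&&&&&&S&zn^4\\
&&&&&&&&zn^3\\
&&&&&&&&zn^2\\
&&&&&&&&zn
\end{array}$$}%
The root poset of type $H_3$ consists of the $15$ cells of depth at most $9$ in the second diagram \cite{HPPW}. Its minimal elements carry the labels $I,J,L$.

Let $k=3$ and $L=0$ for $E_6$, and let $k=4$ otherwise. With $q=n^k$, the system \eqref{stat} contains in all three cases the equations
\begin{equation}\label{topeq}
\begin{gathered}
A+B=m^{k+1},\qquad D=BqB,\qquad C+D=AqA,\qquad E=CA^{-1}C,\\
E+F=D(A^{-1}+B^{-1})D,\qquad G=E(C^{-1}+D^{-1})E .
\end{gathered}
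\end{equation}
By Lemma \ref{cons}, the next three equations may be written as
\begin{equation}\label{bendeq}
G+H=FD^{-1}F,\quad J+L=HF^{-1}H,\quad I+J=(m-HF^{-1})G=G(m-F^{-1}H).
\end{equation}
Solving the equations from the top down expresses every label rationally in $m,B,L$. So an element that commutes with $m,B,L$ commutes with all labels.

\begin{lemma}\label{bend}
Assume only \eqref{bendeq}, with $D,F,G,H$ units. Put
\begin{gather*}
g=(mF-H)D^{-1},\qquad g'=D^{-1}(Fm-H),\qquad \rho=mHm-gDg',\\
\delta=J(G^{-1}+H^{-1})J-IG^{-1}I-LH^{-1}L .
\end{gather*}
Then $\delta=\rho-mL-Lm$, $\ Im=gH-mL-\delta$, and $mI=Hg'-Lm-\delta$.
\end{lemma}
\begin{proof}
Eliminating $J$ and $G$ from \eqref{bendeq} gives $I=gF-mH+L$, whence $Im=gH-\rho+Lm$. Also
\begin{align*}
\delta&=(I+J)G^{-1}J-IG^{-1}(I+J)+(J+L)H^{-1}J-LH^{-1}(J+L)\\
&=mJ-Im+(I-L)F^{-1}H=gH-Im-mL .
\end{align*}
This proves the first two formulas. The third is the mirror of the second.
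\end{proof}

\begin{lemma}\label{top}
Let $c=nCn$. Then $C=mA-Bm=Am-mB$ and $c=m^k-nB-Bn$. Moreover:
\begin{gather*}
F=Dm-AqC,\qquad H=Bqm^2B-mCm,\qquad \rho=mHm-Cqm^2C,\\
g=CmB^{-1},\qquad g'=B^{-1}mC,\qquad G=g\,c\,g',\\
[m,H]=CqmBm-mBqmC,\qquad [m,\rho]=mCqm^3B-Bqm^3Cm .
\end{gather*}
\end{lemma}
\begin{proof}
We use \eqref{topeq} and $Aq+Bq=m=qA+qB$ throughout. The formulas for $C$ and $c$ follow from $C=AqA-BqB$. Substituting $C=AqA-D$ in $E$, we find
$$F=DB^{-1}D+AqD+DqA-AqAqA=mD-CqA,$$
whose mirror is the stated formula for $F$. Next,
\begin{align*}
G&=EC^{-1}(C+D)D^{-1}E=CqAD^{-1}(AqA-D)A^{-1}C=C(qAD^{-1}Aq-q)C\\
&=C(mD^{-1}m-mB^{-1}-B^{-1}m)C=CmB^{-1}\,c\,B^{-1}mC,\\
H&=(mD-CqA)D^{-1}(Dm-AqC)-G=(mA-C)\,q\,(Am-C)-mCm .
\end{align*}
The last expression is $Bqm^2B-mCm$. Since also $F=AqmB-Cm$, we get $mF-H=CqmB$ and its mirror $Fm-H=BqmC$. These two identities give $g$, $g'$, $\rho$ and $[m,H]$. Finally
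$$[m,\rho]=mCqm\,(Bm^2-mC)-(m^2B-Cm)\,qmCm .$$
The two expressions in parentheses are equal, because $[m,C]=[B,m^2]$. Exchanging them gives the last formula.
\end{proof}

When $k=4$ we put $W=n^2B$, $W'=Bn^2$ and $\theta=n\rho n=H-c^2$. The lemma then gives
\begin{equation}\label{four}
[n,c]=W'-W,\qquad [n,H]=W'c-cW,\qquad [n,\theta]=Wc-cW' .
\end{equation}

\subsection{Type $E_6$}

Here $IG^{-1}I=J(G^{-1}+H^{-1})J=zn^3$, so $\delta=0$ and $\rho=0$. Lemma \ref{top} gives $H=cmc$ and $mCB=BCm$. By Lemma \ref{bend},
$$zn=(mI)G^{-1}(Im)=Hc^{-1}H,\qquad\text{so that}\qquad z=HC=(Hn)(mC).$$
The relation $mCB=BCm$ says that $Bn$ commutes with $mC$. Since $(Bn)^2=Hn+mC$ by Lemma \ref{top}, $Bn$ also commutes with $Hn$, and hence with $z$. Thus $z$ commutes with $m$ and $B$, which proves \eqref{central}.\qed

\subsection{Type $E_7$}

The equations at $I,J,L$ are $K=IG^{-1}I$, $K+M=J(G^{-1}+H^{-1})J$ and $M=LH^{-1}L$. So again $\delta=0$.

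\begin{lemma}\label{eseven}
We have $nL+Ln=\theta$, $\ mPm=Lc^{-1}L$, and $WL+LW=cH$.
\end{lemma}
\begin{proof}
The first formula follows from Lemma \ref{bend}. Put $Y=OM^{-1}(K+M)$. By the equation at $M$ and \eqref{bendeq},
$$OM^{-1}=M(J^{-1}+L^{-1})=LF^{-1}HJ^{-1},\qquad K+M=JH^{-1}FD^{-1}FG^{-1}J .$$
Since $D^{-1}FG^{-1}(I+J)=g'$, we get
$$Y=LD^{-1}FG^{-1}J=Lg'-LD^{-1}FG^{-1}I .$$
Lemma \ref{cons} gives $N=mK-Y$ and $mN-P=QO^{-1}(N+O)$. The equations at $O$ and $K$ are $QO^{-1}=YK^{-1}$ and $K^{-1}(N+O)=(I^{-1}+J^{-1})K$. Hence
\begin{equation}\label{mNP}
mN-P=YJ^{-1}(I+J)G^{-1}I=Lg'G^{-1}I,
\end{equation}
and the mirror identity is $Nm-P=IG^{-1}gL$.

Now $(K,N,Q,P,S,R,0)$ satisfies \eqref{bendeq} in place of $(D,F,G,H,I,J,L)$, and the corresponding $\delta$ is $zn^4-zn^4=0$. Lemma \ref{bend} therefore gives the second formula:
$$mPm=(mN-P)K^{-1}(Nm-P)=Lg'G^{-1}gL=Lc^{-1}L .$$

For the third, we compute $P$ from \eqref{mNP} and $N=mK-Y$:
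$$nP=\big(mI+LD^{-1}F-nLg'\big)G^{-1}I-Lg' .$$
We have $mI=Hg'-Lm$. By Lemma \ref{top},
$$D^{-1}F=m-D^{-1}(m-Bq)\,nB\,g'=m-(B^{-1}c+n)\,g' .$$
So the expression in parentheses is $(H-Ln-nL-LB^{-1}c)g'=(c-LB^{-1})cg'$. Also $cg'G^{-1}Im=g^{-1}Im=H-W'c^{-1}L$. Thus
$$nPm=(c-LB^{-1})(H-W'c^{-1}L)-LB^{-1}mCm=cH-LW+(Ln^2-cW')c^{-1}L .$$
On the other hand $nPm=n^2Lc^{-1}L$, and $[n^2,L]=[n,\theta]=Wc-cW'$ by \eqref{four}. Comparing the two expressions gives $cH-LW=WL$.
\end{proof}

\begin{lemma}\label{Lcomm}
The label $L$ commutes with $c$ and $H$.
\end{lemma}
\begin{proof}
Put $\kappa=[L,n^2]=cW'-Wc$. Since $H=Bn^2B-m^2cm^2$, we have
$$[L,m^2]=-m^2\kappa m^2=Bcm^2-m^2cB=HW-W'H .$$
We also have $n^2c=m^2-nW-Wn$ and $n^2H=W^2-cm^2$. Lemma \ref{eseven} and \eqref{four} give
\begin{align*}
[L,n^2c]&=[L,m^2]+[W,\theta]+[n,cH]\\
&=(HW-W'H)+[W,H-c^2]+(W'-W)H+c\,(W'c-cW)=\kappa c .
\end{align*}
But $[L,n^2c]=\kappa c+n^2[L,c]$, so $[L,c]=0$. Then
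$$[L,n^2H]=[cH,W]-c\,(HW-W'H)=\kappa H,$$
and $[L,H]=0$ in the same way.
\end{proof}

By the two lemmas, $L$ commutes with $nL+Ln$ and with $WL+LW$. So $L^2$ commutes with $n$ and $W$, and hence with all labels. It remains to show that $\omega=zL^{-2}$ equals $1$.

The map $(i,j)^\vee=(10-j,10-i)$ is an anti-automorphism of $\cP$. Hence $\tilde x_v=z\,x_{v^\vee}^{-1}$ is another solution of \eqref{stat}. Using $M=LH^{-1}L$ and $P=nLc^{-1}Ln$, we find
$$\tilde m=m,\qquad \tilde L=\omega L,\qquad \tilde H=zM^{-1}=\omega H,\qquad \tilde C=zP^{-1}=\omega C .$$
Both solutions satisfy $mL+Lm=mHm-Cn^2C$, and $\omega$ commutes with $m$. Therefore $\omega Cn^2C=\omega Cn^2\omega C$, and $\omega=1$. This proves \eqref{central}.\qed

\subsection{Type $H_3$}

Now $IG^{-1}I=J(G^{-1}+H^{-1})J=LH^{-1}L=z$. So $\delta=-z$ and $nL+Ln=\theta+zn^2$. Put $\Lambda=L-zn$. From $H=Lz^{-1}L$ we get $\Lambda z^{-1}\Lambda=H-\theta=c^2$, so $\Lambda$ is a unit. Define
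$$\ell=\Lambda c^{-1},\qquad \ell'=c^{-1}\Lambda,\qquad y=n(B-\ell)n,\qquad y'=n(B-\ell')n .$$
Then $z=\ell\ell'$ and $L=\ell(c+\ell'n)=(c+n\ell)\ell'$. By \eqref{four} we have $[n^2,\Lambda]=[n,\theta]=Wc-cW'$, which is the same as
\begin{equation}\label{yC}
y\,C=C\,y' .
\end{equation}

\begin{lemma}
We have $y=y'$ and $C=y^2$.
\end{lemma}
\begin{proof}
Put $\lambda=Lz^{-1}$, $\lambda'=z^{-1}L$, $\mu=FD^{-1}\lambda-1$ and $\mu'=\lambda'D^{-1}F-1$. By \eqref{bendeq},
$$JL^{-1}=HF^{-1}\lambda-1=\mu-GF^{-1}\lambda,$$
and the mirror formula holds for $L^{-1}J$. Hence
\begin{align*}
L^{-1}JH^{-1}JL^{-1}-H^{-1}&=\lambda'F^{-1}HF^{-1}\lambda-\lambda'F^{-1}-F^{-1}\lambda,\\
L^{-1}JG^{-1}JL^{-1}&=\lambda'F^{-1}GF^{-1}\lambda+\lambda'F^{-1}+F^{-1}\lambda+\mu'G^{-1}\mu-2\lambda'D^{-1}\lambda .
\end{align*}
The left-hand sides add up to zero. Since $G+H=FD^{-1}F$, it follows that $(z\mu')G^{-1}(\mu z)=LD^{-1}L$.

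Lemma \ref{cons} gives $FD^{-1}=m-GE^{-1}$. So $\mu z=m\Lambda-GE^{-1}L$, and likewise $z\mu'=\Lambda m-LE^{-1}G$. Using $E^{-1}GE^{-1}=C^{-1}+D^{-1}$, we obtain
$$\Lambda mG^{-1}m\Lambda-\Lambda mE^{-1}L-LE^{-1}m\Lambda+LC^{-1}L=0 .$$
By \eqref{topeq}, $G^{-1}=E^{-1}\big(C-C(C+D)^{-1}C\big)E^{-1}=E^{-1}CE^{-1}-C^{-1}m^4C^{-1}$. Moreover $\Lambda mC^{-1}=\ell n$ and $C^{-1}m\Lambda=n\ell'$. The previous equation thus becomes
$$(L-\ell nA)\,C^{-1}\,(L-An\ell')=\ell\,m^2\ell' .$$
Since $c-nA=-Bn$, the first factor is $-\ell my'$. Similarly the last factor is $-ym\ell'$. Therefore $y'C^{-1}y=1$. By \eqref{yC} we have $y'C^{-1}=C^{-1}y$, so $y^2=C$. Then $y$ commutes with $C$, and \eqref{yC} gives $y=y'$.
\end{proof}

It follows that $\ell=\ell'$, so $\ell$ commutes with $c$, and $z=\ell^2$. Since $z$ commutes with $n$, $\ell$ also commutes with
$$\varphi=c+n\ell+\ell n=m^4-my-ym .$$
We now have two expressions for $H$. From $B=\ell+mym$ and $C=y^2$, and from $H=Lz^{-1}L$, we get respectively
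$$H=\ell n^2\ell+\ell nym+myn\ell,\qquad H=(\varphi-\ell n)(\varphi-n\ell).$$
Equating them gives $\varphi^2=(m^3-y)\ell+\ell(m^3-y)$. As $\ell$ commutes with $\varphi^2$, the element $z=\ell^2$ commutes with $m^3-y$. So $z$ commutes with $m$, $y$ and $\ell$, hence with $B$ and $L$. This proves \eqref{central} and completes the proof of Theorem \ref{maintwo}.\qed

\section{Conclusion and perspectives}

We have shown that the periodicity of birational rowmotion survives non-commutativity on trapezoids, on minuscule posets and on coincidental root posets. For the triangles and trapezoids the result holds as soon as $\cR^hf$ is defined, as conjectured in \cite{GR2}. For the posets of Section 5 we assumed that the whole forward orbit is defined, and we have not determined whether $h$ steps suffice there over every ring.

In the language of Section 5, periodicity says that $z$ is central, up to the involution $*$, in the algebra defined by \eqref{stat}. We found $z=(cm)^3$, $z=L^2$ and $z=\ell^2$ in types $E_6$, $E_7$ and $H_3$ by separate computations. It would be interesting to have a flat connection that explains these identities uniformly.

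Finally, our proofs use subtraction, beginning with the signs in the connection. They leave open the question of Grinberg and Roby \cite{GR2,GR3} whether periodicity holds over NC semirings.

\begin{thebibliography}{99}

\bibitem{CS} M. Cuntz and C. Stump, {\it On root posets for noncrystallographic root systems}, arXiv:1212.2876.

\bibitem{DF} P. Di Francesco, {\it The non-commutative $A_1$ $T$-system and its positive Laurent property}, arXiv:1402.2851.

\bibitem{DFK} P. Di Francesco and R. Kedem, {\it Discrete non-commutative integrability: the proof of a conjecture by M. Kontsevich}, arXiv:0909.0615.

\bibitem{EP} D. Einstein and J. Propp, {\it Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, arXiv:1310.5294.

\bibitem{GR1} D. Grinberg and T. Roby, {\it Iterative properties of birational rowmotion}, arXiv:1402.6178.

\bibitem{GR2} D. Grinberg and T. Roby, {\it Birational rowmotion on a rectangle over a noncommutative ring}, Combinatorial Theory {\bf 3} (2023), arXiv:2208.11156.

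\bibitem{GR3} D. Grinberg and T. Roby, {\it Detropicalization as a proof technique}, arXiv:2605.30511.

\bibitem{HPPW} Z. Hamaker, R. Patrias, O. Pechenik and N. Williams, {\it Doppelg\"angers: bijections of plane partitions}, arXiv:1602.05535.

\bibitem{Ho} S. Hopkins, {\it Minuscule doppelg\"angers, the coincidental down-degree expectations property, and rowmotion}, Exp. Math. {\bf 31} (2022), 946--974.

\bibitem{JL} J. Johnson and R. I. Liu, {\it Plane partitions and rowmotion on rectangular and trapezoidal posets}, arXiv:2311.07133.

\bibitem{JR} M. Joseph and T. Roby, {\it Birational and noncommutative lifts of antichain toggling and rowmotion}, arXiv:1909.09658.

\bibitem{Kr} I. Krichever, {\it Commuting difference operators and the combinatorial Gale transform}, arXiv:1403.4629.

\bibitem{MOST} S. Morier-Genoud, V. Ovsienko, R. E. Schwartz and S. Tabachnikov, {\it Linear difference equations, frieze patterns and combinatorial Gale transform}, arXiv:1309.3880.

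\bibitem{Ok} S. Okada, {\it Birational rowmotion and Coxeter-motion on minuscule posets}, arXiv:2004.05364.

\bibitem{Vo} A. Yu. Volkov, {\it On the periodicity conjecture for $Y$-systems}, Commun. Math. Phys. {\bf 276} (2007), arXiv:hep-th/0606094.

\end{thebibliography}

\end{document}
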